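\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\textbf{STABILITY REGIONS OF ARBITRARY SHAPE\\
IN FIFO AND PRIORITY QUEUEING NETWORKS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We study the set of arrival rates for which a Markovian multiclass queueing
network is stable. We show that, for any two disjoint compact sets of non-zero
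arrival rate vectors, there is a first-in-first-out (FIFO) network which is
transient on the first set and positive recurrent on the second, although the
load of every station is as small as we please on both. The same holds under
preemptive static priorities, where a re-entrant line suffices when there is one
source. In particular, a FIFO network can lose and regain stability any
prescribed number of times as its arrival rate increases, and it can become
transient when all of its servers are accelerated by the same factor. This gives
a negative answer to the question of whether FIFO stability is monotone in the
arrival rate, and contradicts a published statement that these stability regions
are star-shaped. The proof combines an explicit priority network, whose
instability is confined to the vicinity of a chosen simplex, with a separation
of time scales under which FIFO stations behave like priority stations.
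\end{abstract}

\section{Introduction}

This article concerns open queueing networks in which a server may be shared by
several classes of jobs. Arrivals are Poisson, service times are exponential,
and routing does not depend on the state of the queues. The service rates, the
routes and the service discipline are fixed, and only the vector $\lambda$ of
external arrival rates varies. The \emph{stability region} is the set of
$\lambda$ for which the resulting Markov chain is positive recurrent.

When one speaks of the capacity of such a network, one takes for granted that a
network which copes with the input $\lambda$ also copes with $c\lambda$ for
$c<1$. In other words, one assumes that the stability region is star-shaped
about the origin. Our aim is to show that this fails under the FIFO discipline,
and that no weaker restriction on the overall shape can replace it. Every open
set containing the origin is, to any prescribed accuracy on bounded sets, the
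stability region of a FIFO network, and also of a priority network.

\subsection{A line that is stabilized by extra traffic}\label{sec:heur}

We begin with an informal description of the mechanism. Consider $k$ stations,
each of which serves a slow class $H_j$ with top priority, a quick class $G_j$
with second priority, and a quick class $V_j$ with lowest priority. Jobs arrive
at rate $\lambda$ and follow the route
\[
V_1,\ldots,V_k,\ H_1,G_1,H_2,G_2,\ldots,H_k,G_k .
\]
Suppose that a slow service has mean $1$ and that quick services take almost no
time. A large batch of $n$ jobs released from $V_k$ occupies the first station
for about $n$ units of time and collects in $G_1$. It then moves in one piece to
the second station, and so on. Newly arriving jobs cannot overtake the batch,
because they have the lowest priority wherever it is. When the batch leaves,
about $\lambda kn$ of them are therefore waiting in $V_k$, and they form the next
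batch. We expect instability as soon as $\lambda>1/k$, even though the load of
each station is only about $\lambda$.

Now add one more station. Every job visits it twice: once on entering the
network, as a high priority class $X$, and once between $V_k$ and $H_1$, as a
low priority class $R$. The capacity $c(\lambda)$ left to $R$ \emph{decreases}
with $\lambda$. As long as $c(\lambda)>1$, a batch still piles up at $H_1$ and
nothing changes. Once $c(\lambda)<1$, the batch is released so gradually that no
slow class is ever saturated, and the cycle is broken. We thus expect instability
in a window of values of $\lambda$ whose two ends can be placed independently.

With $d$ sources and $d$ additional stations, the window becomes a simplex. Any
compact set avoiding the origin can be covered by small simplices of this kind,
and this is how general shapes are obtained.

\subsection{Stability regions and monotonicity}

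For Jackson networks, and for FIFO networks in which the service rate depends
only on the station, stability is equivalent to every station having load less
than one \citep{Kelly1979}. The examples of \citet{LK1991} and \citet{RS1992}
showed that this condition is not sufficient under priority rules.
\citet{Bramson1994a} and \citet{Seidman1994} did the same for FIFO, and
\citet{Bramson1994b} obtained unstable FIFO networks with arbitrarily small
loads. We refer to \citet{Bramson2008} for an account of the subject.

Several failures of monotonicity are known. The closest to our work is due to
\citet{Dumas1997}, who determined the stability domain of a priority network with
six classes. That domain has a quadratic boundary piece and is neither convex nor
monotone, and raising all of the service rates can destroy stability. Under
priorities, then, the fact that faster service can be harmful is not new.
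\citet{DHV1999} showed that stability of a fluid network under \emph{all}
non-idling policies is not monotone in the individual service times, whereas this
property is preserved when the arrival rates are reduced \citep{Chen1995}. In a
different model, with routes that adapt to congestion, \citet{Feige1999}
constructed a packet network which is unstable only for intermediate injection
rates; see also \citet[Appendix D]{Bradley2014}. Finally, \citet{GK2009} proved
that stability is undecidable for a class of priority networks with deterministic
arrivals and services.

Whether the stability region of a Markovian network meets each ray in an interval
is Question (I) in Section III of \citet{LMO2017}, whose method for computing
stability regions depends on a positive answer. \citet{LM2019} raise the same
question and state a positive answer. They assert that the usual disciplines have
a property called $\mathcal F$-monotonicity, and that this property makes the
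stability region star-shaped (Theorems 1 and 2 of the arXiv version). These
assertions are applied to FIFO and to preemptive priority networks in
\citet{LMO2017}. Theorem~\ref{th:main} below shows that the combined conclusion is
false for both disciplines. Remark~\ref{rem:mono} gives an elementary example of
why stochastic monotonicity should not be expected.

To our knowledge, no FIFO network in this class was previously shown to be stable
at $\lambda$ and unstable at a smaller multiple of $\lambda$. We also know of no
result, for either discipline, that produces stability regions of a prescribed
shape.

\subsection{Quick visits and priorities}

The mechanism of Section~\ref{sec:heur} relies on priorities. To obtain it under
FIFO, we cut each service of a low priority class into many short visits, after
each of which the job returns to the end of the queue. During one turnover of the
queue such a job receives almost no service, while the jobs of a higher class
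receive much more. Three priority levels correspond to visits on three widely
separated time scales.

The use of repeated quick visits to make FIFO imitate a low priority comes from
\citet{Bramson1994a}, and the use of a long chain of stations to lower the load
comes from \citet{Bramson1994b}. Here we turn the first device into a general
statement, Theorem~\ref{th:transfer}, which carries both stability and instability
from a priority fluid model to FIFO networks. Its proof follows the fluid limit
method of \citet{RS1992} and \citet{Dai1995}; see \citet{Meyn1995} for the use of
this method to prove transience. We give all the details, because we let the
network vary together with the initial state.

\subsection{Framework and main results}

We write $\R_+=[0,\infty)$ and $|\cdot|$ for the $\ell^1$ norm. Open subsets of an
orthant are understood in the relative topology.

A \textbf{network} with $d$ sources consists of a finite set $\cC$ of classes,
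partitioned into single-server stations with unlimited waiting room, together with
mean service times $m_\kappa>0$, a stochastic $d\times\cC$ matrix $\Pi$, and a
substochastic $\cC\times\cC$ matrix $P$ with $P^n\to0$. Source $i$ emits jobs at
the times of a Poisson process of rate $\lambda_i$, and each of them enters class
$\kappa$ with probability $\Pi_{i\kappa}$. A job of class $\kappa$ needs an
exponential service of mean $m_\kappa$. It then joins class $l$ with probability
$P_{\kappa l}$, and leaves with the remaining probability $P_{\kappa0}$. All of
these choices are independent. The \textbf{load} of a station $s$ is
\[
\sum_{\kappa\in s}m_\kappa\big(\lambda\Pi(I-P)^{-1}\big)_\kappa .
\]
A \textbf{re-entrant line} is a network with one source in which all jobs visit
every class once, in the same order.

Under FIFO, each server works on the job that has been longest in its queue, and
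the state records the ordered list of classes at each station. Under preemptive
priorities, each server works on its non-empty class of highest priority, and the
state is the vector of class sizes. In both cases we denote the vector of class
sizes by $Z(t)$, and the number of jobs in a state $x$ by $|x|$. The empty state
can be reached from every state, so the chain is irreducible on the set of states
accessible from the empty one. Transience and positive recurrence refer to this
irreducible chain.

\begin{defi}\label{def:NM}
A \textbf{ranked network} $\cN$ is a network in which each class has a level
$p_\kappa\in\{0,1,2,\ldots\}$, the levels within a station being distinct. We write
$\cN^\infty$ for this network run under preemptive priorities, a smaller level
meaning a higher priority. For an integer $M\ge1$, we write $\cN^M$ for the
\textbf{FIFO} network with the same stations, classes and matrix $\Pi$, and with
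\[
m^M_\kappa=M^{-p_\kappa}m_\kappa,\qquad
P^M_{\kappa l}=(1-M^{-p_\kappa})\mathbf 1_{\{l=\kappa\}}+M^{-p_\kappa}P_{\kappa l}.
\]
A job that is routed back to its own class goes to the end of the queue.
\end{defi}

Each service in class $\kappa$ is thus replaced by a geometric number of visits,
with mean $M^{p_\kappa}$, whose total length has mean $m_\kappa$. The loads
therefore do not depend on $M$.

\begin{theo}\label{th:main}
Let $d\ge1$ and $\rho\in(0,1)$, and let $K$ and $L$ be disjoint compact subsets of
$\R_+^d$ with $0\notin K$. There exist a ranked network $\cN$ with $d$ sources and
an integer $M_0$ such that, for every $M$ with $M_0\le M\le\infty$:
\begin{enumerate}
\item[(a)] every station of $\cN^M$ has load at most $\rho$ when $\lambda\in K\cup L$;
\item[(b)] $\cN^M$ is transient for every $\lambda\in K$;
\item[(c)] $\cN^M$ is positive recurrent for every $\lambda\in L$.
\end{enumerate}
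If $d=1$, then $\cN$ can be chosen to be a re-entrant line.
\end{theo}

The condition $0\notin K$ is obviously necessary.

\begin{coro}
The following statements hold for FIFO networks, and also for preemptive priority
networks.
\begin{enumerate}
\item[(i)] Let $U\subset\R_+^d$ be an open set containing $0$, and let
$\Lambda,\gamma>0$. There is a network such that, for $|\lambda|\le\Lambda$, all
loads are at most $\gamma$, the chain is transient if $\lambda\notin U$, and it is
positive recurrent if $\mathrm{dist}(\lambda,\R_+^d\setminus U)\ge\gamma$.
\item[(ii)] For every $q$, there is a network with one source whose stability
region has at least $q$ connected components.
\item[(iii)] For every $c>1$, there is a positive recurrent network which becomes
transient when all of its service rates are multiplied by $c$.
\end{enumerate}
\end{coro}

\begin{proof}
The two sets of rates described in (i) are compact and disjoint. For (ii), take
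$K=\{1,3,\ldots,2q-1\}$ and $L=\{2,4,\ldots,2q\}$. For (iii), take $K=\{1/c\}$ and
$L=\{1\}$. Up to a change of the unit of time, multiplying all service rates by $c$
is the same as dividing the arrival rate by $c$.
\end{proof}

In Section~\ref{sec:fluid} we construct the basic priority network and analyse its
fluid model. Section~\ref{sec:transfer} passes from fluid models to the chains
$\cN^M$. Theorem~\ref{th:main} is proved in Section~\ref{sec:shape}, and
Section~\ref{sec:example} gives a numerical instance.

\section{Construction of the limiting fluid networks}\label{sec:fluid}

Throughout this section $\lambda$ is fixed. The constants $C,C',\ldots$ may depend
on the network and on $\lambda$, but not on the fluid solution considered.

\subsection{The fluid model}

\begin{defi}
A \textbf{fluid solution} of a ranked network at $\lambda$ is a pair of Lipschitz
functions $z,T:[0,\infty)\to\R_+^{\cC}$, with $T$ non-decreasing and $T(0)=0$, that
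has the following properties. Set
\[
D_\kappa(t)=T_\kappa(t)/m_\kappa,\qquad
A_\kappa(t)=(\lambda\Pi)_\kappa\,t+\sum_{l\in\cC}P_{l\kappa}D_l(t).
\]
\begin{enumerate}
\item[(F1)] $z(t)=z(0)+A(t)-D(t)$ for all $t$.
\item[(F2)] For each station $s$, $\sum_{\kappa\in s}\dot T_\kappa\le1$ a.e., with
equality a.e.\ on the set of times at which $\sum_{\kappa\in s}z_\kappa>0$.
\item[(F3)] If $h$ and $l$ share a station and $p_h<p_l$, then $\dot T_l=0$ a.e.\ on
the set of times at which $z_h>0$.
\end{enumerate}
\end{defi}

We do not assume that fluid solutions are unique. They have a common Lipschitz
constant, and a solution restarted at a later time is again a solution. Let
$\beta_\kappa=\sum_h\dot T_h$, where the sum is over the classes of the same station
with higher priority than $\kappa$. Then, almost everywhere,
\begin{equation}\label{eq:rates}
\dot D_\kappa\le\frac{1-\beta_\kappa}{m_\kappa},\ \text{ with equality if }z_\kappa>0;
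\qquad \dot D_\kappa=\dot A_\kappa\ \text{ if }z_\kappa=0 .
\end{equation}

We shall use two properties of a fluid model.

\begin{defi}\label{def:drain}
A ranked network $\cN$ is \textbf{draining} at $\lambda$ if there is $C>0$ such that
every fluid solution satisfies $z(t)=0$ for all $t\ge C|z(0)|$.

It is \textbf{expanding} at $\lambda\ne0$ if there are $C>0$ and an open set
$\cO\subset\R_+^{\cC}\setminus\{0\}$, invariant under multiplication by positive
numbers, such that:
\begin{enumerate}
\item[(E1)] for every fluid solution with $z(0)\in\overline{\cO}$ and $|z(0)|=1$,
there is $t\le C$ such that $z(t)\in\cO$, $|z(t)|>2$, and $z$ does not vanish on
$[0,t]$;
\item[(E2)] for every non-zero arrival vector and every $M\le\infty$, the chain
$\cN^M$ started empty can reach states with $Z\in\cO$ and $|Z|$ arbitrarily large.
\end{enumerate}
\end{defi}

\begin{lemm}\label{lem:empty}
Suppose that $\dot A_\kappa\le v$ and $\beta_\kappa\le\beta$ a.e.\ on an interval
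$I$ with left endpoint $u$, and that $\theta=(1-\beta)/m_\kappa-v>0$. Then
$z_\kappa(t)=0$ for all $t\in I$ with $t\ge u+z_\kappa(u)/\theta$, and
$\dot D_\kappa=\dot A_\kappa$ at almost all of these times.
\end{lemm}

\begin{proof}
By (\ref{eq:rates}), $\dot z_\kappa\le-\theta$ at almost all times of $I$ at which
$z_\kappa>0$.
\end{proof}

We shall apply this lemma to a list of classes in turn, each application starting
at the time by which the previous one guarantees that its class is empty. Since
$z_\kappa(u)\le z_\kappa(0)+Cu$, induction shows that the whole list is empty after
a time at most $C'$ times its total initial mass. We refer to this as
\emph{emptying the classes in order}.

\subsection{A family of modules}

A \textbf{module} is a ranked network with $d$ sources that depends on an integer
$k\ge2$ and on parameters
\begin{equation}\label{eq:param}
m>0,\qquad 0<\delta\le\frac1{2k^2},\qquad 0<b_i<\frac1m\quad(1\le i\le d).
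\end{equation}
It has $d+k$ stations, whose classes are listed below, with their mean service
times in brackets.
\begin{center}
\begin{tabular}{l|lll}
station & level $0$ & level $1$ & level $2$\\ \hline
$Q_i$, $1\le i\le d$ & $X_i\ [m]$ & $R_i\ [m(1-mb_i)]$ & \\
$S_j$, $1\le j<k$ & $H_j\ [m]$ & $G_j\ [\delta m]$ & $V_j\ [\delta m]$\\
$S_k$ & $H_k\ [m/2]$ & & $V_k\ [\delta m]$
\end{tabular}
\end{center}
A job from source $i$ follows the route
\begin{equation}\label{eq:route}
X_i,\ V_1,\ldots,V_k,\ R_1,\ldots,R_d,\ H_1,G_1,\ldots,H_{k-1},G_{k-1},\ H_k
\end{equation}
and then leaves. Class $H_k$ is made faster than the other slow classes in order to
exclude fluid solutions in which the content of $V_k$ trickles through the network
without forming a batch.

We consider a module only at arrival vectors such that
\begin{equation}\label{eq:light}
m\alpha\le\tfrac16,\qquad\text{where }\alpha=|\lambda| .
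\end{equation}
Every load is at most $2m\alpha$. Let us put
\[
a=\frac1{(k-\frac12)m},\qquad c_i=\frac{1-m\lambda_i}{m(1-mb_i)} .
\]
By Lemma~\ref{lem:empty}, $X_i$ empties in a time proportional to its initial mass
and remains empty. From then on $\beta_{R_i}=m\lambda_i$, so that
$\dot D_{R_i}\le c_i$, with equality when $R_i$ is non-empty. Note that
$c_i\ge5/(6m)>\alpha$, and that $mc_i>1$ if and only if $\lambda_i<b_i$.

\subsection{Conditions for draining}

\begin{prop}\label{prop:drain}
Assume (\ref{eq:light}). The module is draining at $\lambda$ if either
\begin{equation}\label{eq:D1}
(k+d+1)\,m\alpha<1
\end{equation}
or
\begin{equation}\label{eq:D2}
(1+\delta)\,m\min_ic_i+\delta m\alpha<1 .
\end{equation}
\end{prop}

\begin{proof}
Suppose that (\ref{eq:D1}) holds. Let $w_\kappa$ be the sum of the mean service
times along the route from $\kappa$ onwards, including $\kappa$ itself. Since
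$2k\delta\le1/2$, we have $w_{X_i}\le(k+d+1)m$. The function
$W=\sum_\kappa w_\kappa z_\kappa$ satisfies
$\dot W=\sum_i\lambda_iw_{X_i}-\sum_\kappa\dot T_\kappa$. By (F2), this is at most
$(k+d+1)m\alpha-1<0$ at almost all times at which $z\ne0$. Hence the module is
draining.

Suppose now that (\ref{eq:D2}) holds. Let $c=\min_jc_j$, and let $i$ be the largest
index with $c_i=c$. We first empty $X_1,\ldots,X_d$. After that $\dot D_{R_i}\le c$,
whatever happens elsewhere. We then empty the following classes in order.
\begin{itemize}
\item The classes $R_{i+1},\ldots,R_d$, with $v=c$. This is possible because $c_j>c$
for $j>i$.
\item The classes $H_1,G_1,\ldots,G_{k-1},H_k$, with $v=c$. We take $\beta=0$ for
$H_j$ and $\beta=mc$ for $G_j$, and use $(1+\delta)mc<1$.
\item The classes $V_1,\ldots,V_k$, with $v=\alpha$ and $\beta=(1+\delta)mc$. The
required inequality is (\ref{eq:D2}).
\item The classes $R_1,\ldots,R_i$, with $v=\alpha$. This is possible because
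$\alpha<c_j$ for every $j$.
\end{itemize}
Each application of Lemma~\ref{lem:empty} is on an unbounded interval, so every
class stays empty once it has been treated.
\end{proof}

\subsection{Conditions for expansion}

Define the simplex
\[
\Delta(a,b)=\{\lambda\in\R_+^d:\ |\lambda|>a,\ \lambda_i<b_i\text{ for all }i\}.
\]

\begin{prop}\label{prop:expand}
If (\ref{eq:light}) holds and $\lambda\in\Delta(a,b)$, then the module is expanding
at $\lambda$.
\end{prop}

Let $J(z)$ be the total mass outside the two classes $H_k$ and $V_k$, and let
$\mathbf e$ be the state with unit mass in $V_k$ and nothing elsewhere. The proof
rests on two lemmas, stated under the hypotheses of the proposition and proved after
it. The first says that a small amount of stray mass is removed completely. The
second describes one passage of a batch.

\begin{lemm}\label{lem:clear}
There is $\eta\in(0,1)$ with the following property. If $z(0)\ne0$ and
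$J(z(0))\le\eta z_{H_k}(0)$, then there is $t_0\le m|z(0)|$ such that $z$ does not
vanish on $[0,t_0]$ and $z(t_0)=n\mathbf e$, where
\[
\tfrac14m\alpha\,|z(0)|\le n\le2|z(0)| .
\]
\end{lemm}

\begin{lemm}\label{lem:cycle}
Let $z(0)=n\mathbf e$ with $n>0$, and put $t_1=n/a$. Then $z$ does not vanish on
$[0,t_1]$, and $z(t_1)=(\alpha/a)\,n\mathbf e$. Moreover, at time $t_1-mn/4$ we have
$J(z)=0$ and $z_{H_k}=n/2$.
\end{lemm}

\begin{proof}[Proof of Proposition \ref{prop:expand}]
Take $\cO=\{z:J(z)<\eta z_{H_k}\}$. Since $\alpha>a$, we can fix an integer $r\ge0$
with $(\alpha/a)^rm\alpha/8>2$. Start from $z(0)\in\overline\cO$ with $|z(0)|=1$,
apply Lemma~\ref{lem:clear}, and then apply Lemma~\ref{lem:cycle} $r+1$ times. During
the last passage there is a time at which $J(z)=0$ and $z_{H_k}>2$. This time is
bounded by a constant, and $z$ has not vanished before it. This proves (E1).

For (E2), let $n$ jobs arrive from a source of positive rate before any service ends.
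Then let all of them move from one class of the route to the next, one class at a
time and with no further arrival or repeated visit, until they are all in $H_k$. The
only consecutive classes in (\ref{eq:route}) that share a station are $H_j$ and
$G_j$. Under either discipline, the jobs still in $H_j$ are served before those that
have moved to $G_j$. This sequence of transitions therefore has positive probability,
and it ends in $\cO$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clear}]
Put $h=z_{H_k}(0)$. If $h=0$, take $t_0=0$. Otherwise let $t_0$ be the first zero of
$z_{H_k}$. Until $t_0$, class $H_k$ is served at rate $2/m$ and $V_k$ is not served.
The mass that passes through $H_k$ in this period lies between $h$ and
$h+J(z(0))\le2h$. Hence $mh/2\le t_0\le mh$.

On $[0,t_0]$, class $R_1$ receives no input. On this interval we can therefore empty
in order the classes $X_i$ (with $v=\lambda_i$), then
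$R_1,\ldots,R_d,H_1,G_1,\ldots,G_{k-1}$ (with $v=0$), and then $V_1,\ldots,V_{k-1}$
(with $v=\alpha$ and $\beta=0$). This takes a time at most $CJ(z(0))\le C\eta h$,
which is less than $t_0$ if $\eta$ is chosen small enough. Thus $z(t_0)=n\mathbf e$
for some $n$.

Since nothing has left $V_k$, we have
$n\ge z_{V_k}(0)+\alpha t_0\ge z_{V_k}(0)+m\alpha h/2$. Together with
$|z(0)|\le z_{V_k}(0)+2h$, this gives the lower bound. The upper bound follows from
$n\le|z(0)|+\alpha t_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cycle}]
The classes $X_i$ are empty at all times, and so fluid enters $V_1$ at rate $\alpha$.
We shall show by induction that, for $1\le j\le k-1$,
\begin{equation}\label{eq:ind}
\text{at time }jmn,\quad z_{G_j}=n\ \text{ and all other fluid is in }V_1,\ldots,V_j .
\end{equation}

\emph{Formation of the batch.} All the classes after $H_1$ are initially empty.
Hence $D_{H_k}(t)\le D_{H_1}(t)\le t/m$, and so $T_{H_k}(t)\le t/2$. If
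$D_{V_k}(t)<n$, then $V_k$ is non-empty throughout $[0,t]$, and (F2) gives
$T_{V_k}(t)\ge t/2$. Set
\[
c=\min\{c_1,\ldots,c_d,(2\delta m)^{-1}\},
\]
and note that $c>1/m$ because $\lambda_i<b_i$ for all $i$. We have shown that
$A_{R_1}(t)=D_{V_k}(t)\ge\min(n,ct)$ for all $t$.

This bound passes through each $R_i$. Indeed, suppose that it holds for $A_{R_i}$,
and let $u$ be the last zero of $z_{R_i}$ in $[0,t]$. Then
\[
D_{R_i}(t)=A_{R_i}(u)+c_i(t-u)\ge\min(n,cu)+c(t-u)\ge\min(n,ct).
\]
Consequently,
\[
z_{H_1}(t)\ge\min(n,ct)-t/m>0\qquad\text{for }0<t<mn .
\]
During this period $H_1$ processes mass $n$, while $G_1$ and $V_1$ are not served.
The classes after $V_1$ thus receive no new fluid, and their initial mass $n$ ends up
in $G_1$. This is (\ref{eq:ind}) for $j=1$.

\emph{Passage to the next station.} Assume (\ref{eq:ind}) for some $j\le k-1$. Put
$t_*=jmn$, and let $u$ be the first time after $t_*$ at which $G_j$ is empty. Until
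$u$, class $V_j$ is not served. The classes strictly between $V_j$ and $G_j$ on the
route, which include $H_j$, therefore remain empty and receive no service. So $G_j$
has no input and is served at the full rate $1/(\delta m)$, and $u=t_*+\delta mn$.

Let $\mu\in\{m,m/2\}$ be the mean service time of $H_{j+1}$. Since $\mu>\delta m$,
\[
z_{H_{j+1}}(t)\ge\min\Big(n,\frac{t-t_*}{\delta m}\Big)-\frac{t-t_*}{\mu}>0
\qquad\text{for }t_*<t<t_*+\mu n .
\]
During this period $H_{j+1}$ processes mass $n$, and no other class of $S_{j+1}$ is
served. In particular, the classes after $V_{j+1}$, which held total mass $n$ at time
$t_*$, receive no new fluid. If $j+1<k$, this mass ends up in $G_{j+1}$, which proves
(\ref{eq:ind}) for $j+1$.

\emph{The last station.} For $j=k-1$ the period just described is $[t_*,t_1]$, where
$t_*=(k-1)mn$ and $t_1=t_*+mn/2$. On $[u,t_1]$, all the classes from $R_1$ to
$G_{k-1}$ are empty and receive no service, and $z_{H_k}(t)=n-2(t-t_*)/m$. The rest of
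the fluid has mass $\alpha t$ and lies in $V_1,\ldots,V_k$. Consider
\[
W=\delta m\sum_{j<k}(k-j)z_{V_j}.
\]
By (\ref{eq:param}) and (\ref{eq:light}), $W(u)\le k\delta m\cdot\alpha kmn\le mn/12$.
On $[u,t_1]$ the classes $V_1,\ldots,V_{k-1}$ have their servers to themselves, so
$\dot W\le k\delta m\alpha-1\le-23/24$ at almost all times at which $W>0$. Since
$\delta\le1/8$ and $\frac18+\frac{24}{23}\cdot\frac1{12}<\frac14$, it follows that
$W=0$ on $[t_*+mn/4,t_1]$. This gives the stated values at the times
$t_*+mn/4=t_1-mn/4$ and $t_1$. Finally, some $H_j$, some $G_j$ or $V_k$ has been shown
to be non-empty at each time of $[0,t_1]$.
\end{proof}

\section{From the fluid model to the Markov chains}\label{sec:transfer}

In this section $\cN$ is an arbitrary ranked network. Our goal is the following result.

\begin{theo}\label{th:transfer}
If $\cN$ is draining at $\lambda$, then there are a neighbourhood $U$ of $\lambda$ in
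$\R_+^d$ and an integer $M_0$ such that $\cN^M$ is positive recurrent at $\lambda'$ for
all $\lambda'\in U$ and $M_0\le M\le\infty$. If $\cN$ is expanding at $\lambda$, the same
statement holds with transience in place of positive recurrence.
\end{theo}

\subsection{Description of the driving processes}

We construct $\cN^M$, with arrival vector $\lambda'$, from the following independent
Poisson processes.
\begin{itemize}
\item $N^{\mathrm{in}}_\kappa$, of rate $(\lambda'\Pi)_\kappa$, gives the external arrivals
to class $\kappa$.
\item $N_{\kappa l}$, of rate $P_{\kappa l}/m_\kappa$ for $l\in\cC\cup\{0\}$, gives the
visits after which a job of class $\kappa$ proceeds to $l$, or leaves if $l=0$.
\item If $M<\infty$, $N^{\mathrm{rep}}_\kappa$, of rate $(M^{p_\kappa}-1)/m_\kappa$, gives
the visits after which the job returns to the end of its queue for a repeated visit.
\end{itemize}
The last two kinds of process are evaluated at $B_\kappa(t)$, the time that has been spent
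serving class $\kappa$ by time $t$. These are the rates prescribed by
Definition~\ref{def:NM}. A repeated visit does not change the class sizes, and so
\begin{equation}\label{eq:balance}
Z_\kappa(t)=Z_\kappa(0)+N^{\mathrm{in}}_\kappa(t)+\sum_{l\in\cC}N_{l\kappa}(B_l(t))
-\sum_{l\in\cC\cup\{0\}}N_{\kappa l}(B_\kappa(t)).
\end{equation}

For $n\ge1$ and $\eps\in(0,1)$, let $\Omega(n,\eps)$ be the event that, throughout
$[0,n/\eps]$, each $N^{\mathrm{in}}_\kappa$ and each $N_{\kappa l}$ stays within $\eps n$ of
its mean, and each $N^{\mathrm{rep}}_\kappa$ stays within $\eps nM^{p_\kappa}$ of its mean.
By Kolmogorov's maximal inequality,
\begin{equation}\label{eq:good}
\bP[\Omega(n,\eps)^c]\le\frac{C_0}{\eps^3n},
\end{equation}
where $C_0$ can be chosen independently of $M$ and of $\lambda'$ with
$|\lambda'-\lambda|\le1$.

\subsection{Convergence, recurrence and transience}

The next lemma expresses the separation of time scales. It requires no relation between
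the speeds at which $M$ and the initial state grow. Its proof is given at the end of the
section.

\begin{lemm}\label{lem:limit}
Let $\lambda^r\to\lambda$, $\eps_r\to0$, $n_r\to\infty$ and $M_r\to\infty$, the value
$M_r=\infty$ being allowed. For each $r$, let $(Z^r,B^r)$ be a trajectory of $\cN^{M_r}$
with arrival vector $\lambda^r$, started from any state with $n_r$ jobs and corresponding
to an outcome in $\Omega(n_r,\eps_r)$. Then a subsequence of
\[
\big(n_r^{-1}Z^r(n_r\,\cdot),\ n_r^{-1}B^r(n_r\,\cdot)\big)
\]
converges, uniformly on compact sets, to a fluid solution at $\lambda$ with $|z(0)|=1$.
\end{lemm}

\begin{proof}[Proof of Theorem \ref{th:transfer}]
Call a triple $(\lambda',M,x)$ \emph{$\eps$-admissible} if $|\lambda'-\lambda|\le\eps$,
$M\ge1/\eps$ and $|x|\ge1/\eps$. Let $C$ be the constant of Definition~\ref{def:drain}.

Suppose first that $\cN$ is draining. We claim that there is $\eps\in(0,1)$ such that, for
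every $\eps$-admissible triple, the chain started at $x$ satisfies $|Z(C|x|)|\le|x|/4$ on
$\Omega(|x|,\eps)$. If not, we could choose a trajectory violating this for each
$\eps=1/r$. Lemma~\ref{lem:limit} would then give a fluid solution with $|z(0)|=1$ and
$|z(C)|\ge1/4$, which is impossible.

Fix this $\eps$, together with $\lambda'$ and $M$ such that $|\lambda'-\lambda|\le\eps$ and
$M\ge1/\eps$. The variable $|Z(C|x|)|$ is at most $|x|$ plus the number of external
arrivals, so its $L^2$ norm is $O(|x|)$. By (\ref{eq:good}) and the Cauchy--Schwarz
inequality, there is $n_0\ge1$ such that
\[
\bE_x|Z(C|x|)|\le\frac{|x|}4+O(|x|^{1/2})\le\frac{|x|}2\qquad\text{whenever }|x|\ge n_0 .
\]
Put $\sigma_0=0$ and $\sigma_{j+1}=\sigma_j+C|Z(\sigma_j)|$, and let $j_*$ be the first $j$
with $|Z(\sigma_j)|<n_0$. The strong Markov property gives
$\bE_x[\,|Z(\sigma_j)|;\,j<j_*]\le2^{-j}|x|$. Thus $j_*<\infty$ a.s.\ and
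$\bE_x\sigma_{j_*}\le2C|x|$. The finite set $\{x:|x|<n_0\}$ is therefore reached in finite
mean time from every state. Since the chain is irreducible and only finitely many
transitions are possible from each state, it is positive recurrent.

Suppose now that $\cN$ is expanding. For an initial state $x$ with $Z(0)\in\cO$, let
$\sigma$ be the first time at which $Z\in\cO$ and $|Z|\ge2|x|$. Say that a \emph{success}
occurs if $\sigma<\infty$ and the network does not empty before $\sigma$.

We claim that there is $\eps<\min(1,|\lambda|)$ such that, for every $\eps$-admissible
triple with $Z(0)\in\cO$, a success occurs on $\Omega(|x|,\eps)$. If not,
Lemma~\ref{lem:limit} would give a sequence of unsuccessful trajectories whose rescalings
converge to a fluid solution with $z(0)\in\overline\cO$ and $|z(0)|=1$. Let $t$ be the time
provided by (E1). The set $\cO$ is open and invariant under scaling, $|z(t)|>2$, and
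$\min_{[0,t]}|z|>0$. By uniform convergence on $[0,t]$, the trajectories far enough along
the sequence are successful, which is a contradiction.

Fix $\lambda'$ and $M$ as before, with this new $\eps$. By (E2), there is an accessible
state $x$ with $Z(0)\in\cO$, $|x|\ge1/\eps$ and $|x|>2C_0\eps^{-3}$. We restart the argument
after each success. By (\ref{eq:good}) and the strong Markov property, the probability that
a failure ever occurs is at most
\[
\sum_{j\ge0}\frac{C_0}{\eps^32^j|x|}<1 .
\]
On the complementary event the times of the successes tend to infinity, because only
finitely many jobs arrive in a bounded interval. The chain started at $x$ thus avoids the
empty state forever with positive probability, and so it is transient.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
We drop the index $r$. The coordinates of $n^{-1}B(n\,\cdot)$ are $1$-Lipschitz, and
$n^{-1}Z(0)$ lies in a compact set. Along a subsequence, these converge to limits $T$ and
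$z(0)$. By (\ref{eq:balance}) and the definition of $\Omega(n,\eps)$, the functions
$n^{-1}Z(n\,\cdot)$ then converge, uniformly on compact sets, to the function $z\ge0$ given
by (F1).

The inequality in (F2) is inherited from $B$. If a station has positive fluid mass
throughout a compact interval $[t',t'']$, then for large $r$ it is non-empty, and hence
busy, throughout $[nt',nt'']$. This gives the equality in (F2).

It remains to prove (F3). Let $h$ and $l$ share a station, with $p_h<p_l$, and suppose that
$z_h\ge2\theta>0$ on $[t',t'']$. It suffices to show that $T_l(t'')=T_l(t')$. There is a
constant $C$ such that, for large $r$,
\[
Z_h\ge\theta n\quad\text{and}\quad Z_l\le Cn\qquad\text{on }[nt',nt''] .
\]
If $M=\infty$ for infinitely many $r$, the conclusion follows from the priority rule. We
may therefore assume that $M$ is finite for every $r$.

Divide time into \emph{rounds} as follows. Put $u_0=nt'$, and let $u_{j+1}$ be the time at
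which the last of the jobs present at the station at time $u_j$ completes its current visit.
Because the discipline is FIFO, the visits completed at this station during $(u_j,u_{j+1}]$
are exactly one for each job present at time $u_j$. A round that starts in $[nt',nt'']$ thus
contains at least $\theta n$ visits of class $h$ and at most $Cn$ visits of class $l$.

Let $Y_\kappa$ be the number of visits of class $\kappa$ completed in $(nt',nt'']$, and let
$\ell$ be the number of rounds completed by time $nt''$. Then $Y_h\ge\ell\theta n$ and
$Y_l\le(\ell+1)Cn$, so that
\begin{equation}\label{eq:rounds}
Y_l\le Cn+\frac C\theta\,Y_h .
\end{equation}
On the other hand, the visits of class $\kappa$ are counted by
$N^{\mathrm{rep}}_\kappa+\sum_{l'}N_{\kappa l'}$, whose rate is $M^{p_\kappa}/m_\kappa$. The
definition of $\Omega(n,\eps)$ therefore gives
\[
\frac{Y_\kappa}{nM^{p_\kappa}}\longrightarrow\frac{T_\kappa(t'')-T_\kappa(t')}{m_\kappa}.
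\]
Divide (\ref{eq:rounds}) by $nM^{p_l}$. Since $p_l\ge p_h+1\ge1$ and $M\to\infty$, the
right-hand side tends to zero. Hence $T_l(t'')=T_l(t')$.
\end{proof}

\section{Shape of the stability regions}\label{sec:shape}

Let $\Delta^+(a,b)$ be the closed set obtained by making the inequalities in the definition
of $\Delta(a,b)$ weak. We first show that the instability of a module can be confined to an
arbitrarily small neighbourhood of this set, within any bounded range of rates.

\begin{lemm}\label{lem:tune}
Let $a,\Lambda,\rho>0$ and $b\in(0,\infty)^d$. Let $L'$ be a compact subset of
$\{\lambda\in\R_+^d:|\lambda|\le\Lambda\}$ which does not meet $\Delta^+(a,b)$. There is a
module with these values of $a$ and $b$ which is draining at every point of $L'$, and which
satisfies (\ref{eq:light}) and has all loads at most $\rho$ whenever $|\lambda|\le\Lambda$.
\end{lemm}

\begin{proof}
By compactness, there is $\gamma\in(0,a)$ such that every $\lambda\in L'$ satisfies either
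$|\lambda|\le a-\gamma$ or $\lambda_i\ge b_i+\gamma$ for some $i$. Put $m=1/((k-\frac12)a)$,
and take $k\ge2$ so large that
\[
m\Lambda\le\min(1/6,\rho/2),\qquad m\max_ib_i<1,\qquad(k+d+1)m(a-\gamma)<1 .
\]
This is possible because, as $k\to\infty$, we have $m\to0$ and the left-hand side of the last
inequality tends to $1-\gamma/a$. Then set $\delta=\min\{1/(2k^2),m\gamma/3\}$. The conditions
(\ref{eq:param}) and (\ref{eq:light}) and the bound on the loads are satisfied.

Let $\lambda\in L'$. If $|\lambda|\le a-\gamma$, then (\ref{eq:D1}) holds. If
$\lambda_i\ge b_i+\gamma$, then
\[
mc_i=1-\frac{m(\lambda_i-b_i)}{1-mb_i}\le1-m\gamma ,
\]
and the left-hand side of (\ref{eq:D2}) is at most $1-m\gamma+2\delta<1$. In both cases
Proposition~\ref{prop:drain} applies.
\end{proof}

When $d=1$, modules can be put \emph{in series}: they have separate stations, and a job leaving
one of them enters the class $X_1$ of the next. The result is a re-entrant line.

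\begin{lemm}\label{lem:series}
Let $d=1$, and consider modules $\cM_1,\ldots,\cM_j$ in series. Suppose that
$\cM_1,\ldots,\cM_{j-1}$ are draining at $\lambda$. If $\cM_j$ is draining at $\lambda$, then so
is the series. If $\cM_j$ satisfies the hypotheses of Proposition~\ref{prop:expand}, then the
series is expanding at $\lambda$.
\end{lemm}

\begin{proof}
The coordinates of the first $j-1$ modules form a fluid solution of their own series. Once these
modules are permanently empty, their output rate is $\lambda$, and from then on the coordinates
of $\cM_j$ form a fluid solution of $\cM_j$ at $\lambda$. The first assertion follows by induction
on $j$ and the Lipschitz bound.

For the second, let $H_k$, $V_k$ and $\eta$ refer to $\cM_j$. Let $J'(z)$ be the total mass in the
series outside these two classes, and put $\cO=\{z:J'(z)<\eta'z_{H_k}\}$, where $\eta'>0$ will be
small. Let $z(0)\in\overline\cO$ with $|z(0)|=1$, and write $h=z_{H_k}(0)$. By the first assertion,
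the first $j-1$ modules are permanently empty from some time $\tau\le C\eta'h$ onwards. Moreover,
$|z(t)-z(0)|\le C'\eta'h$ for $t\le\tau$. If $\eta'$ is small enough, we obtain
\[
J'(z(\tau))\le\eta z_{H_k}(\tau),\qquad\tfrac12\le|z(t)|\le2\quad\text{for }t\le\tau .
\]
From time $\tau$ we apply Lemma~\ref{lem:clear}, and then Lemma~\ref{lem:cycle} a fixed number of
times. Within a bounded time, and without vanishing, the solution reaches a state with $J'(z)=0$ and
$z_{H_k}>2$. This is (E1). Property (E2) is checked as in Proposition~\ref{prop:expand}, by moving
$n$ jobs along the route one class at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By adding a point if necessary, we may assume that $K$ is non-empty. Choose $\Lambda$ such that
$|\lambda|\le\Lambda$ on $K\cup L$.

Given $\lambda^*\in K$ and $0<\gamma<|\lambda^*|$, put $a=|\lambda^*|-\gamma$ and
$b_i=\lambda_i^*+\gamma$. Then $\Delta(a,b)$ is an open neighbourhood of $\lambda^*$, and every
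$\lambda\in\Delta^+(a,b)$ satisfies
\[
\lambda_i^*-d\gamma\le\lambda_i\le\lambda_i^*+\gamma\qquad(1\le i\le d).
\]
For small $\gamma$, the set $\Delta^+(a,b)$ therefore misses $L$. By compactness, $K$ is covered by
finitely many simplices $\Delta_1,\ldots,\Delta_q$ such that no $\Delta_j^+$ meets $L$.

\emph{Any number of sources.} Let $\cM_j$ be the module given by Lemma~\ref{lem:tune} for $\Delta_j$
and $L'=L$. At each point of $L$ all of these modules are draining. At each point of $K$ at least one
of them is expanding, by Proposition~\ref{prop:expand}. Theorem~\ref{th:transfer} and the compactness
of $K\cup L$ then give a single $M_0$ with the following property: for $M_0\le M\le\infty$, all the
chains $\cM_j^M$ are positive recurrent at each point of $L$, and at least one of them is transient at
each point of $K$.

Let $\cN$ be the disjoint union of the modules, in which every arriving job is sent to a module chosen
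uniformly at random and all mean service times are multiplied by $q$. The loads are unchanged, which
gives (a). By the splitting property of Poisson processes, $\cN^M$ consists of independent copies of
the chains $\cM_j^M$, slowed down by the factor $q$. At a point of $L$, the product of their stationary
laws is a stationary law, which gives (c). At a point of $K$, one of them spends a finite expected time
in its empty state, and hence so does $\cN^M$. This gives (b).

\emph{One source.} The $\Delta_j$ are now open intervals. After merging those whose closures intersect,
we may assume that the $\Delta_j^+$ are pairwise disjoint, and they still miss $L$. Choose $\cM_j$ by
Lemma~\ref{lem:tune} with
\[
L'=L\cup(K\setminus\Delta_j),
\]
which is compact and does not meet $\Delta_j^+$. Let $\cN$ be the re-entrant line formed by
$\cM_1,\ldots,\cM_q$ in series. Again (a) holds.

At a point of $L$, the line is draining by Lemma~\ref{lem:series}. At a point of $K\cap\Delta_j$, every
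module other than $\cM_j$ is draining, so the series $\cM_1,\ldots,\cM_j$ is expanding. For each $M$,
this initial part of $\cN^M$ is a Markov chain which is not influenced by the later modules, and its
transience implies that of $\cN^M$. Theorem~\ref{th:transfer} and compactness now give (b) and (c) as
before.
\end{proof}

\section{Example}\label{sec:example}

Take a single module with
\[
d=1,\qquad k=10,\qquad m=1,\qquad\delta=1/200,\qquad b_1=1/8 .
\]
This is a re-entrant line with $11$ stations and $31$ classes, and $a=2/19$. For $\lambda\le1/6$, no
station has a load above $1/3$. Condition (\ref{eq:D1}) reads $\lambda<1/12$, and condition
(\ref{eq:D2}) reads
\[
\frac{201}{200}\cdot\frac87\,(1-\lambda)+\frac{\lambda}{200}<1,
\]
which holds for $\lambda\ge0.13$. By Propositions~\ref{prop:drain} and~\ref{prop:expand} and
Theorem~\ref{th:transfer}, the line run under preemptive priorities is
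\begin{center}
\begin{tabular}{ll}
positive recurrent & for $0<\lambda<1/12$,\\
transient & for $2/19<\lambda<1/8$,\\
positive recurrent & for $0.13\le\lambda\le1/6$.
\end{tabular}
\end{center}
On any given compact subsets of these three intervals, the FIFO network $\cN^M$ behaves in the same way
once $M$ is large. For instance, it is positive recurrent at $\lambda=0.15$, and it becomes transient at
this arrival rate if every server is made $25\%$ faster.

\begin{rema}\label{rem:mono}
An extra job can help a FIFO network even over a finite horizon. Consider four stations and no external
arrivals. Jobs $A$ and $B$ start alone at stations $1$ and $2$, where they are served at rate $\zeta$. Both
then go to station $3$, after which $A$ leaves and $B$ goes on to station $4$. Stations $3$ and $4$ serve at
rate $1$. As $\zeta\to\infty$, the time needed to empty the network becomes $E_1+E_2+E_3$ if $A$ reaches
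station $3$ first, and $E_1+\max(E_2,E_3)$ otherwise, where the $E_i$ are independent standard exponential
variables.

Now place a third job ahead of $A$ at station $1$, to be served at rate $\zeta$ and then to leave. The
probability that $A$ reaches station $3$ first drops from $1/2$ to $1/4$. For large $\zeta$, the extra job
therefore strictly increases the probability that the network is empty at time $1$. By continuity, the same
is true for small positive arrival rates. The number of jobs in a FIFO network is thus not stochastically
increasing in the initial configuration.
\end{rema}

Three limitations of our results should be mentioned. Theorem~\ref{th:main} says nothing about the rates lying
between $K$ and $L$, so it prescribes a stability region to arbitrary accuracy but does not identify the sets
that occur exactly. The constant $M_0$ comes from a compactness argument and is not explicit. Lastly, our FIFO
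networks use Bernoulli feedback, and we have not proved the corresponding statement for FIFO networks with
deterministic routes.

\end{document}
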